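\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,float,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\board}[4]{\begin{tikzpicture}[scale=.42]
#4
\draw[black!45] (0,0) grid (#1,#2);
\foreach \x in {0,...,#1} {\node[below,font=\tiny] at (\x,-.15) {\x};}
\foreach \y in {0,...,#2} {\node[left,font=\tiny] at (0,\y) {\y};}
\foreach \y/\row in {#3} {\foreach \x in \row {\fill (\x,\y) circle (.27);}}
\end{tikzpicture}}

\title{Decycling Numbers of Hypercubes and Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decycling number $\nabla(G)$ is the least number of vertices whose deletion turns a graph $G$ into a forest. We prove that the $d$-dimensional hypercube satisfies $\nabla(Q_d)=2^{d-1}-A(d,4)$ for every $d$, where $A(d,4)$ is the largest size of a binary code of length $d$ and minimum distance four. This was previously known only for $d\le 8$. When $d$ is a power of two, we show that every minimum decycling set comes from an extended perfect code. We also find the decycling number of every rectangular grid, completing work of Beineke and Vandell, Luccio, Madelaine and Stewart, Lien, Fu and Shih, and Alkauskas. The grid solution follows the strategy that Malen and Rold\'an used for polyominoes with many holes: confine the deleted vertices to one color of a checkerboard, and then identify the smaller object left in that color.
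\end{abstract}

\section{Introduction}

A \emph{decycling set}, or feedback vertex set, of a finite graph $G$ is a set $S$ of vertices that meets every cycle. Equivalently, $G-S$ is a forest. We call the members of $S$ \emph{holes}.

\begin{definition}
The \emph{decycling number} of $G$ is
\[
\nabla(G):=\min\{|S| : G-S \text{ is a forest}\}.
\]
\end{definition}

This paper concerns the two families studied by Beineke and Vandell in \cite{BV}, hypercubes and grids. They solved the small cases of each, and the general cases were still open in the survey \cite{BB}.

The \emph{hypercube} $Q_d$ has vertex set $\{0,1\}^d$, and two words are adjacent when they differ in one coordinate. In 1982, Banks and Mitchem \cite{BM} corrected a formula for $\nabla(Q_d)$ stated by Harary and found the values for $d\le8$. Counting edges gives the lower bound
\begin{equation}\label{E:count}
\nabla(Q_d)\ge 2^{d-1}-\frac{2^{d-1}-1}{d-1}\qquad(d\ge2),
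\end{equation}
which appears in \cite{BV}. Further bounds were obtained in \cite{BBDLV,FLP,Pike}, and decycling sets were sought by computer in \cite{Hertz}.

The closest earlier result is due to Pike \cite{Pike}. Let $A(d,4)$ be the largest size of a subset of $\{0,1\}^d$ whose words pairwise differ in at least four coordinates. Pike showed that $\nabla(Q_d)\le 2^{d-1}-A(d,4)$, with equality if and only if some minimum decycling set is independent. To our knowledge, the value of $\nabla(Q_d)$ has not been determined for any $d\ge9$ (see Table \ref{T:old}).

\begin{table}[H]
\centering\small
\begin{tabular}{c|cccccc|ccccc}
$d$ &3&4&5&6&7&8&9&10&11&12&13\\ \hline
lower &3&6&14&28&56&112&225&456&922&1862&3755\\
upper &3&6&14&28&56&112&236&472&952&1904&3840
\end{tabular}
\caption{The known values of $\nabla(Q_d)$ for $3\le d\le8$, followed by the bound (\ref{E:count}) and Pike's upper bound.}
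\label{T:old}
\end{table}

The \emph{grid} $G_{a,b}$ is the Cartesian product of paths $P_{a+1}\,\square\,P_{b+1}$, so it has $a\times b$ square cells. In \cite{BV}, formulas for $\nabla(G_{a,b})$ were found whenever $\min(a,b)\le6$. In general
\begin{equation}\label{E:luccio}
\nabla(G_{a,b})\ge\left\lceil\frac{ab+1}{3}\right\rceil;
\end{equation}
see Luccio \cite{Luccio}. For the wider grids, Madelaine and Stewart \cite{MS} attained this bound in many congruence classes and came within two of it in the others. Lien, Fu and Shih \cite{LFS} reduced the gap to one and settled further classes. In \cite{Alk}, Alkauskas closed the gap for square grids.

Our starting point for grids is the work of Malen and Rold\'an \cite{MR} on the least number of tiles in a polyomino with a given number of holes. Their Checkerboard Lemma places all holes of certain optimal polyominoes in one color class. The remaining tiles of that color then compress to a smaller polyomino. We carry out these two steps for decycling sets of grids, where the smaller object is a grid of half the size. The hypercube proof has a similar shape, with an error-correcting code as the smaller object.

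\section{Statement of Main Results}

\begin{theorem}\label{T:cube}
For every $d\ge1$,
\[
\nabla(Q_d)=2^{d-1}-A(d,4).
\]
\end{theorem}

Thus the decycling problem for $Q_d$ is equivalent to the classical problem of the largest single-error-correcting code, and we get a numerical value exactly when $A(d,4)$ is known. This includes all $d\le16$; see Table \ref{T:newcube}. Best and Brouwer \cite{BeBr} proved that Hamming codes remain optimal when shortened up to three times. That is, $A(d,4)=2^{d-k-1}$ for $k\ge3$ and $2^k-3\le d\le2^k$. This gives infinitely many explicit values.

\begin{corollary}
If $k\ge3$ and $2^k-3\le d\le 2^k$, then $\nabla(Q_d)=2^{d-1}-2^{d-k-1}$.
\end{corollary}

The proof of Theorem \ref{T:cube} uses only the following symmetry.

\begin{definition}
A \emph{swap} of a graph is an automorphism $\sigma$ of order two that sends every vertex to one of its neighbors. The edges $\{v,\sigma(v)\}$ are the \emph{rungs} of $\sigma$. A graph with at least one edge is \emph{swappable} if each edge is a rung of some swap.
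\end{definition}

In a bipartite graph $G$, a \emph{code} is a subset of one color class in which no two vertices have a common neighbor. Let $A(G)$ be the largest size of a code.

\begin{theorem}\label{T:swap}
Every swappable bipartite graph $G$ satisfies $\nabla(G)=\frac12|V(G)|-A(G)$.
\end{theorem}

This covers all bipartite Cayley graphs of $\mathbb Z_2^k$, including the bipartite folded cubes. It also covers the Cayley graph of a symmetric group with respect to all transpositions.

A code in $Q_d$ has at most $2^{d-1}/d$ words, since their neighborhoods are disjoint. A code of this size is called \emph{extended perfect}. The extended Hamming code is an example whenever $d$ is a power of two, and in these dimensions we can describe all optimal sets.

\begin{theorem}\label{T:rigid}
Let $d=2^k$ with $k\ge2$. A set is a minimum decycling set of $Q_d$ if and only if it is obtained from a color class by removing an extended perfect code contained in that class.
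\end{theorem}

For grids we determine all the values not covered by \cite{BV}.

\begin{theorem}\label{T:grid}
For $7\le a\le b$, we have $\nabla(G_{a,b})=\lceil (ab+C)/3\rceil$, where
\[
C=\begin{cases}
1&\text{if $a$ is a power of two and $b=2a$,}\\
3&\text{if $ab$ is odd or $a=7$,}\\
2&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The first case comes from a classification of the sets that meet (\ref{E:luccio}) without rounding.

\begin{theorem}\label{T:perfect}
Let $1\le a\le b$. The grid $G_{a,b}$ has a decycling set of size $(ab+1)/3$ if and only if $(a,b)=(2^k,2^{k+1})$ for some $k\ge0$. In that case there are exactly two such sets, and they are mirror images.
\end{theorem}

Section \ref{S:back} collects preliminary facts. Section \ref{S:check} contains the two checkerboard lemmas and the proofs of Theorems \ref{T:cube} and \ref{T:swap}. In Section \ref{S:comp} we prove Theorems \ref{T:rigid} and \ref{T:perfect} by compression. Section \ref{S:con} builds optimal sets in grids and proves Theorem \ref{T:grid}. The hypercube results need only Sections \ref{Ss:swaps}, \ref{Ss:cubecheck} and \ref{Ss:cubecomp}.

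\section{Background and Preliminary Results}\label{S:back}

\subsection{Swaps and Codes}\label{Ss:swaps}

We write $W$ and $B$ for the color classes of a bipartite graph. A swap exchanges them. So in a swappable bipartite graph $|W|=|B|$, and both classes contain codes of size $A(G)$.

For each swappable graph we fix a family of swaps whose rungs include every edge. For $Q_d$ we take the $d$ maps that flip one coordinate. More generally, let $T$ be a nonempty set of involutions in a finite group, closed under conjugation, and form the Cayley graph with edges $\{g,gs\}$ for $s\in T$. For $t\in T$ the map $g\mapsto gt$ is a swap, because $gst=(gt)(tst)$. This accounts for the examples after Theorem \ref{T:swap}.

\begin{lemma}\label{L:code}
Let $G$ be swappable and bipartite, and let $K\subseteq W$. Then $W\setminus K$ is a decycling set if and only if $K$ is a code. If $K$ is not a code, then two of its vertices lie on a common $4$-cycle.
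\end{lemma}

\begin{proof}
If $K$ is a code, each vertex of $B$ has at most one neighbor in $K$. So $B\cup K$ induces a disjoint union of stars and isolated vertices.

Otherwise, let distinct $u,v\in K$ have a common neighbor $x$, and choose a swap $\sigma$ exchanging $x$ and $u$. The vertex $\sigma(v)$ is adjacent to $v$ and to $\sigma(x)=u$, and it differs from $x=\sigma(u)$. Hence $u,x,v,\sigma(v)$ is a $4$-cycle in $B\cup K$.
\end{proof}

We also use the standard fact that
\begin{equation}\label{E:A}
A(Q_d)=A(d,4).
\end{equation}
Indeed, two words of the same parity with no common neighbor are at distance at least four. Conversely, given words at pairwise distance at least four, reset the last bit of each so that its weight is even. The distances are then even and at least three, so we obtain a code of the same size.

\subsection{Holes and Cells in a Grid}

We draw $G_{a,b}$ on the integer points of $[0,a]\times[0,b]$. The vertex $(x,y)$ lies in column $x$ and row $y$, and its \emph{color} is the parity of $x+y$. A hole \emph{covers} the cells of which it is a corner. Two holes \emph{touch} if they cover a common cell, in which case they are adjacent or diagonal neighbors. A \emph{boundary hole} is a hole on the boundary of the rectangle. The next lemma is a standard form of planar duality.

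\begin{lemma}\label{L:dual}
A set $S$ is a decycling set of $G_{a,b}$ if and only if
\begin{itemize}
\item[(i)] every cell is covered, and
\item[(ii)] every hole is joined to a boundary hole by a chain of touching holes.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i) and (ii), and suppose that a cycle avoids $S$. It encloses a cell, and hence a hole. Touching holes lie on the same side of the cycle, while boundary holes lie outside it. This contradicts (ii).

Conversely, a decycling set satisfies (i). Suppose that a component $X$ of the touching relation has no boundary hole, and let $U$ be the set of cells covered by $X$. Consider the edges that border exactly one cell of $U$. Such an edge has no end in $X$, since all four cells around that end would be in $U$. It has no end in $S\setminus X$, since that end would touch a hole of $X$. These edges form a nonempty graph with all degrees even, so they contain a cycle avoiding $S$, a contradiction.
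\end{proof}

\begin{definition}
A \emph{cluster} is a component of $S$ under the relation of being diagonal neighbors. A \emph{flaw} is a boundary hole or an edge with both ends in $S$.
\end{definition}

All holes of a cluster have the same color. Form a multigraph whose nodes are the clusters and the exterior of the rectangle, with one edge for each flaw. For a decycling set this multigraph is connected, by Lemma \ref{L:dual}. Therefore
\begin{equation}\label{E:clusters}
\text{number of clusters}\ \le\ \text{number of flaws}.
\end{equation}

\subsection{The Defect of a Decycling Set}

The \emph{defect} of a decycling set $S$ of $G_{a,b}$ is $\delta(S)=3|S|-ab$. We always assume that $S$ is not the whole vertex set. Let $e(S)$ be the number of edges inside $S$, let $c(S)\ge1$ be the number of components of $G_{a,b}-S$, and put $\beta(S)=\sum_{v\in S}(4-\deg v)$. A hole at a corner of the rectangle contributes two to $\beta$, and any other boundary hole contributes one.

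The following identity is a case of \cite[Lemma 1.3]{BV}. It plays the part of the topological isoperimetric inequality in \cite{MR}.

\begin{lemma}\label{L:defect}
We have $\delta(S)=\beta(S)+e(S)+c(S)-1$. In particular, $\delta(S)$ is at least the number of flaws, and $\delta(S)\ge\beta(S)\ge1$.
\end{lemma}

\begin{proof}
Let $V$ and $E$ be the vertex and edge sets of the grid. Counting the edges of the forest in two ways gives
\[
|E|-4|S|+\beta(S)+e(S)=|V|-|S|-c(S).
\]
Now use $|E|-|V|=ab-1$. The boundary cycle contains a hole, so $\beta(S)\ge1$.
\end{proof}

We quote one upper bound, rewritten in our notation.

\begin{theorem}[Lien, Fu and Shih \cite{LFS}]\label{T:LFS}
If $a,b\ge5$, then $\nabla(G_{a,b})\le\lceil(ab+1)/3\rceil+1$.
\end{theorem}

\section{Obstructions to Small Decycling Sets}\label{S:check}

\subsection{Checkerboard Obstructions in Hypercubes}\label{Ss:cubecheck}

In \cite{MR}, planarity forces the holes into one color class. This can fail in a hypercube: $\{010,001,101\}$ is a minimum decycling set of $Q_3$ that uses both colors. We show instead that the holes can be \emph{moved} into one class. The operation is modeled on shifting in extremal set theory \cite{Frankl}, with the direction of each move chosen by color.

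Throughout this subsection $G$ is swappable and bipartite.

\begin{definition}
Let $\sigma$ be a swap and $S$ a set of holes. A rung of $\sigma$ is \emph{full}, \emph{half} or \emph{empty} if it contains zero, one or two holes, respectively. The \emph{shift} $S^\sigma$ is obtained by placing the hole of every half rung at its end in $W$, and leaving the other rungs alone.
\end{definition}

Shifting preserves the number of holes and the type of every rung.

\begin{lemma}\label{L:shift}
If $S$ is a decycling set, then so is $S^\sigma$.
\end{lemma}

\begin{proof}
Consider two rungs $\{w,b\}$ and $\{w',b'\}$, with $w,w'\in W$. The only possible edges between them are $wb'$ and $bw'$. These are exchanged by $\sigma$, so $G$ contains both or neither. If it contains both, call the rungs \emph{neighboring}.

Let $H$ and $H'$ be the multigraphs obtained from $G-S$ and $G-S^\sigma$ by contracting the full rungs. The vertices of both correspond to the full and half rungs. We compare their edges.
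\begin{itemize}
\item Two full rungs are never neighboring, because they would form a $4$-cycle in $G-S$. So they are joined in neither $H$ nor $H'$.
\item A full rung and a neighboring half rung are joined by exactly one surviving edge, whichever end of the half rung is the hole. So they are joined once in $H$ and once in $H'$.
\item Two half rungs are not joined in $H'$, because their surviving vertices both lie in $B$.
\end{itemize}
Hence $H'$ is a subgraph of $H$. Contracting a matching, with parallel edges retained, preserves the cycle rank. So $H$ is a forest, and therefore $H'$ and $G-S^\sigma$ are forests.
\end{proof}

\begin{lemma}[Checkerboard Lemma for Swappable Graphs]\label{L:cubecheck}
Every decycling set can be carried by finitely many shifts to a decycling set $S^*$ such that $W\setminus S^*$ is a code. If the original set is minimum, then $S^*\subseteq W$.
\end{lemma}

\begin{proof}
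A shift that changes the set lowers the number of holes in $B$. So, by Lemma \ref{L:shift}, we eventually reach a decycling set $S^*$ that is fixed by the shifts along all swaps of our family.

Put $K=W\setminus S^*$. No vertex of $K$ is adjacent to a hole. Indeed, the edge between them would be a half rung of some swap with its hole in $B$, and the corresponding shift would change $S^*$. It follows that any $4$-cycle through two vertices of $K$ avoids $S^*$. There is no such cycle, so $K$ is a code by Lemma \ref{L:code}.

By the same lemma, the subset $W\setminus K$ of $S^*$ is already a decycling set. If $S^*$ is minimum, the two sets are equal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T:cube} and \ref{T:swap}}]
By Lemma \ref{L:cubecheck}, every decycling set has at least $|W|-A(G)$ elements. By Lemma \ref{L:code}, removing a largest code from $W$ gives a decycling set of exactly this size. This proves Theorem \ref{T:swap}, and Theorem \ref{T:cube} follows from (\ref{E:A}).
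\end{proof}

\subsection{Checkerboard Obstructions in Grids}

The next lemma adapts two arguments of \cite{MR}, their Checkerboard Lemma and their lemma on odd rows, to sets with holes on the boundary.

\begin{lemma}[Checkerboard Lemma for Grids]\label{L:gridcheck}
Let $S$ be a decycling set of $G_{a,b}$ with $e(S)=0$ and $c(S)=1$, whose boundary holes all lie in one color class $W$. Then $S\subseteq W$, and the first coordinates of the vertices of $W\setminus S$ all have the same parity.
\end{lemma}

\begin{proof}
Since $e(S)=0$, touching holes have the same color. So $S\subseteq W$ by Lemma \ref{L:dual}. Two vertices of $W\setminus S$ cannot be diagonal neighbors, as their common cell would be uncovered. Hence, along any path in the tree $G_{a,b}-S$, successive vertices of $W$ differ by $(\pm2,0)$ or $(0,\pm2)$.
\end{proof}

\begin{lemma}\label{L:side}
Let $a$ be odd and $b\ge3$, and let $S$ be a decycling set of $G_{a,b}$ with $\delta(S)\le2$. Then $S$ has exactly two flaws, one within rows $0,1$ and one within rows $b-1,b$. Moreover, $c(S)=1$ and no corner of the rectangle is a hole.
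\end{lemma}

\begin{proof}
Suppose that no flaw lies within rows $0,1$. Then each of the $a$ bottom cells is covered by exactly one hole, and each such hole covers exactly two bottom cells. This makes $a$ even, a contradiction. The same holds at the top. These two flaws use up the whole defect in Lemma \ref{L:defect}, which gives the other assertions.
\end{proof}

For square grids the next obstruction is due to Alkauskas \cite{Alk}. We locate the two flaws as he does, and finish with Lemma \ref{L:gridcheck}.

\begin{lemma}\label{L:oddodd}
If $a,b\ge3$ are odd, then every decycling set of $G_{a,b}$ has defect at least $3$.
\end{lemma}

\begin{proof}
Suppose that $\delta(S)\le2$, and apply Lemma \ref{L:side} in both directions. The two flaws lie in diagonally opposite corner cells. After a reflection, these are the cells at $(0,0)$ and $(a,b)$. Neither flaw is an edge, because an edge of a corner cell has an end on the boundary, and that end would be a third flaw.

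So $e(S)=0$, and the boundary holes are a neighbor of $(0,0)$ and a neighbor of $(a,b)$. Both have odd color. The corners $(a,0)$ and $(0,b)$ also have odd color, and they are not holes. Their first coordinates differ in parity, contrary to Lemma \ref{L:gridcheck}.
\end{proof}

When just one side is odd, a set of defect two can consist of two clusters of opposite colors running side by side. Width seven leaves too little room for this.

\begin{lemma}\label{L:seven}
If $b\ge10$ is even, then every decycling set of $G_{7,b}$ has defect at least $3$.
\end{lemma}

\begin{proof}
Suppose that $\delta(S)\le2$. By Lemma \ref{L:side}, no hole in rows $2,\dots,b-2$ is on the boundary or adjacent to another hole. The cells along the left and right sides must be covered. So within these rows, holes and non-holes alternate along column $1$ and along column $6$.

Assume first that $(1,2)$ is a hole. Then so is $(1,b-2)$, and neither $(1,1)$ nor $(1,b-1)$ is a hole. The two left corner cells are therefore covered by a neighbor of $(0,0)$ and a neighbor of $(0,b)$. These are the only flaws, and both have odd color. The non-holes $(0,3)$ and $(7,0)$ now contradict Lemma \ref{L:gridcheck}. Thus $(1,2)$ is not a hole, and by symmetry neither is $(6,2)$.

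Consequently $(1,y)$ and $(6,y)$ are holes for $y=3,5,7$. Those in column $1$ have even color and those in column $6$ have odd color. By (\ref{E:clusters}) there are at most two clusters, so the holes of each color form a single cluster. Both clusters meet rows $3$ and $7$, and hence both meet row $y$ for $y\in\{4,6\}$.

In such a row, a hole of even color lies in column $2$ or $4$, and a hole of odd color lies in column $3$ or $5$. They cannot be adjacent. So $(2,y)$ and $(5,y)$ are holes, while $(3,y)$ and $(4,y)$ are not. The cell $[3,4]\times[4,5]$ must then be covered by $(3,5)$ or $(4,5)$. In the first case $(2,5)$ is an isolated vertex of the forest, and in the second case $(5,5)$ is. This contradicts $c(S)=1$.
\end{proof}

\section{Compression and Rigidity}\label{S:comp}

\subsection{Compressing a Hypercube}\label{Ss:cubecomp}

Contracting all rungs of a coordinate flip compresses $Q_d$ to $Q_{d-1}$. We use this to trace the shifts backwards.

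\begin{proof}[\textbf{Proof of Theorem \ref{T:rigid}}]
Call a set \emph{standard} if it has the form in the theorem, with either color class. Standard sets are minimum decycling sets by Lemma \ref{L:code} and Theorem \ref{T:cube}. By Lemma \ref{L:cubecheck}, every minimum decycling set becomes standard after finitely many shifts. So it suffices to prove that if $S$ is a decycling set, $\sigma$ is a coordinate flip and $S^\sigma$ is standard, then $S$ is standard.

Identify the rungs of $\sigma$ with the vertices of $Q_{d-1}$. Since $S^\sigma$ is standard, no rung is empty. The full rungs form a set $P$ of $2^{d-1}/d$ words at pairwise distance at least three. The balls of radius one about these words are disjoint and have $d$ vertices each, so they partition $Q_{d-1}$.

Let $Z$ be the set of half rungs. For $z\in Z$, let $\chi(z)$ be the color of the hole of $S$ in $z$. Two neighboring half rungs $z,z'$ are joined in $G-S$, where $G=Q_d$, exactly when $\chi(z)\ne\chi(z')$.

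Suppose that this happens, and let $p,p'\in P$ be adjacent to $z,z'$, respectively. Then $p\ne p'$, since $Q_{d-1}$ has no triangle. So $p$ and $p'$ are at distance three. The other six vertices of the $3$-cube spanned by $p$ and $p'$ lie in $Z$ and form a hexagon through the edge $zz'$. Each edge of this hexagon joins the ball about $p$ to the ball about $p'$, and $\chi$ changes along at least two of these edges. The part of $G-S$ lying over either ball is connected, because its central rung is full. We have found two disjoint connected subgraphs of a forest joined by two edges, which is impossible.

Hence $\chi$ agrees on adjacent vertices of $Z$. Moreover, $Z$ induces a connected subgraph of $Q_{d-1}$. Indeed, a path that visits $z,p,z'$ in succession, with $p\in P$, can be rerouted through the other common neighbor of $z$ and $z'$. That neighbor is at distance two from $p$, so it lies in $Z$. Thus $\chi$ is constant, and $S$ lies in one color class. The rest of that class is a code by Lemma \ref{L:code}, and it has $2^{d-1}/d$ words.
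\end{proof}

\subsection{Compressing a Grid}

\begin{definition}
The \emph{expansion} of a set $S$ of vertices of $G_{a,b}$ is the set
\[
E(S)=\{2v: v\in S\}\cup\{(x,y): x,y\text{ odd}\}
\]
of vertices of $G_{2a,2b}$. We call $S$ the \emph{compression} of $E(S)$.
\end{definition}

This is the expansion of \cite{MR} in the language of graphs. As a way to construct decycling sets it goes back to \cite{Luccio,BBDLV}. What we take from \cite{MR} is its use in reverse, as an obstruction.

\begin{lemma}\label{L:exp}
The set $E(S)$ is decycling if and only if $S$ is, and then $\delta(E(S))=\delta(S)$.
\end{lemma}

\begin{proof}
Deleting the $ab$ vertices of $G_{2a,2b}$ with both coordinates odd leaves $G_{a,b}$ with every edge subdivided once. This proves the first claim. For the second, $3(|S|+ab)-4ab=3|S|-ab$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:perfect}}]
Let $\delta(S)=1$. By Lemma \ref{L:defect} there is exactly one boundary hole, it is not a corner, $e(S)=0$, and $c(S)=1$. If $a=1$, every vertex is on the boundary. Then $|S|=1$ and $b=2$, so $S$ is $\{(0,1)\}$ or $\{(1,1)\}$. Both of these are decycling sets.

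Now let $a\ge2$. If $a=2$, no two interior vertices are diagonal neighbors. Every interior hole is then a diagonal neighbor of the boundary hole, so $2b+1=3|S|\le9$, which forces $b=4$. Hence either $(a,b)=(2,4)$ or $a,b\ge3$.

Let $W$ be the color class of the boundary hole. Suppose that some corner is not in $W$, and reflect so that it is $(0,0)$. Then $W$ contains the boundary vertices $(0,1)$ and $(0,3)$. It also contains two boundary vertices in odd columns: $(1,0)$ and $(3,0)$ if $a\ge3$, or $(1,0)$ and $(1,4)$ if $a=2$. At most one of these four vertices is a hole, contrary to Lemma \ref{L:gridcheck}.

So all corners are in $W$, and $a$ and $b$ are even. Since $(0,0)$ is not a hole, Lemma \ref{L:gridcheck} shows that every vertex with both coordinates odd is a hole. As $S\subseteq W$, we conclude that $S=E(S')$ for a set $S'$ in $G_{a/2,b/2}$. By Lemma \ref{L:exp}, $S'$ is a decycling set of defect one.

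By induction, $(a,b)=(2^k,2^{k+1})$ and $S$ is the $k$-fold expansion of one of the two sets in $G_{1,2}$. Conversely, these two expansions are distinct mirror images, and they have defect one by Lemma \ref{L:exp}.
\end{proof}

\section{Constructions and the Proof of Theorem \ref{T:grid}}\label{S:con}

We check every construction with Lemma \ref{L:dual}. Until the final proof we do not assume $a\le b$.

\subsection{Widening a Grid}

Call a set of holes in $G_{a,b}$ \emph{open on the right} if it has no hole in column $a$ and contains
\[
(a-1,1),\quad(a-2,2),\quad(a-1,3),\quad(a-2,4),\quad(a-1,5).
\]
Define \emph{open at the top} by exchanging the two coordinates. The following surgery resembles the one used in \cite{Alk} to enlarge square grids, but it changes only one side length.

\begin{lemma}\label{L:widen}
Let $b\ge6$ be even, and let $S$ be a decycling set of $G_{a,b}$ that is open on the right. Then $G_{a+6,b}$ has a decycling set $S'$ of the same defect that is open on the right. If $S$ is open at the top, so is $S'$.
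\end{lemma}

\begin{proof}
Let $R$ consist of the following $2b$ points, where $1\le y\le b-1$:
\begin{gather*}
(a+1,y),\ (a+5,y)\ \text{ for odd } y,\qquad (a+2,y),\ (a+4,y)\ \text{ for even } y,\\
(a+3,1),\quad (a+3,b-1).
\end{gather*}
They cover all cells of $[a,a+6]\times[0,b]$. Under diagonal adjacency they form a cycle with four leaves attached in columns $a+2$ and $a+4$. The point $(a+1,3)$ lies on the cycle, so $R\setminus\{(a+1,3)\}$ is still connected. Put
\[
S'=\bigl(S\cup R\cup\{(a,2),(a,4)\}\bigr)\setminus\{(a-1,3),(a+1,3)\}.
\]
We have added $2b$ holes and $6b$ cells, so the defect is unchanged. The eight cells around the two removed points are covered by $(a\pm2,2)$, $(a\pm2,4)$, $(a,2)$ and $(a,4)$. Thus condition (i) holds.

The chains
\begin{gather*}
(a-2,2),\ (a-1,1),\ (a,2),\ (a+1,1),\\
(a-2,4),\ (a-1,5),\ (a,4),\ (a+1,5)
\end{gather*}
show that $(a-2,2)$, $(a-2,4)$ and all new holes are joined to each other in $S'$. Any other hole of $S$ that touched $(a-1,3)$ also touches $(a-2,2)$ or $(a-2,4)$. So chains through $(a-1,3)$ can be rerouted. The boundary holes of $S$ are still on the boundary, and condition (ii) follows.

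Finally, $R$ supplies the five holes needed on the new right side. No hole was added to row $b$, and none was removed from rows $b-2$ and $b-1$. This gives the claims about openness.
\end{proof}

\subsection{Even Sides, $ab\equiv1$ mod $3$}

\begin{figure}[H]
\centering
\board{8}{8}{7/{1,3,5,7},
6/{2,4,6},
5/{1,7},
4/{2,4,6},
3/{1,3,7},
2/{4,6},
1/{1,3,5,7},
0/{2}}{}
\qquad\qquad
\board{10}{10}{9/{1,3,5,7,9},
8/{2,4,6,8},
7/{1,9},
6/{2,4,6,8},
5/{1,3,5,9},
4/{6,8},
3/{1,3,5,9},
2/{2,6,8},
1/{1,3,5,7,9},
0/{4}}{}
\caption{Decycling sets of $G_{8,8}$ and $G_{10,10}$ with $22$ and $34$ holes.}
\label{F:even}
\end{figure}

\begin{lemma}\label{L:even}
For all $i,j\ge0$, the grids $G_{8+6i,\,8+6j}$ and $G_{10+6i,\,10+6j}$ have decycling sets of defect $2$.
\end{lemma}

\begin{proof}
Each set in Figure \ref{F:even} covers every cell and is a single cluster with a hole in row $0$. The defects are $66-64=2$ and $102-100=2$. Both sets are open on the right and at the top. Apply Lemma \ref{L:widen} $i$ times, and then $j$ times with the coordinates exchanged.
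\end{proof}

\subsection{One Odd Side, $ab\equiv1$ mod $3$}

\begin{figure}[H]
\centering
\board{11}{14}{14/{7},
13/{1,3,5,8,10},
12/{2,4,7,9},
11/{1,5,10},
10/{2,4,7,9},
9/{1,5,8,10},
8/{2,4,7},
7/{1,5,8,10},
6/{2,4,7,9},
5/{1,5,10},
4/{2,4,7,9},
3/{1,6,10},
2/{2,4,7,9},
1/{1,3,6,8,10},
0/{4}}{\fill[black!12] (0,4.5) rectangle (11,10.5);}
\qquad
\board{13}{16}{16/{7},
15/{1,3,5,8,10,12},
14/{2,4,7,9,11},
13/{1,5,12},
12/{2,4,7,9,11},
11/{1,5,8,10,12},
10/{2,4,7},
9/{1,5,8,10,12},
8/{2,4,7,9,11},
7/{1,5,12},
6/{2,4,7,9,11},
5/{1,5,8,12},
4/{2,4,6,9,11},
3/{1,8,12},
2/{2,4,6,9,11},
1/{1,3,5,8,10,12},
0/{6}}{\fill[black!12] (0,6.5) rectangle (13,12.5);}
\caption{Decycling sets of $G_{11,14}$ and $G_{13,16}$ with $52$ and $70$ holes. The shaded bands are rows $5$--$10$ and rows $7$--$12$.}
\label{F:odd}
\end{figure}

\begin{lemma}\label{L:mixed}
For all $i,j\ge0$, the grids $G_{11+6i,\,8+6j}$ and $G_{13+6i,\,10+6j}$ have decycling sets of defect $2$.
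\end{lemma}

\begin{proof}
Each set in Figure \ref{F:odd} covers every cell and has two clusters. The cluster of even color starts in row $0$, runs left, climbs columns $1,2$, passes through $(3,b-1)$, and descends columns $4,5$. The cluster of odd color starts in row $b$, winds down the right half, passes through $(a-3,1)$, and climbs columns $a-5,a-4$. So both sets are decycling, with defects $156-154=2$ and $210-208=2$.

Let $r=4$ if $a=11$ and $r=6$ if $a=13$. The shaded band consists of rows $r+1,\dots,r+6$ and contains $2a$ holes. Replace it by $j\ge0$ consecutive copies. This does not change the defect. Rows $r+6,r+7$ of the figure repeat rows $r,r+1$. Hence every pair of consecutive rows of the new set occurs in the figure, and all cells are covered.

The only touching pairs between rows $r$ and $r+1$ are
\[
(2,r),(1,r+1);\qquad (4,r),(5,r+1);\qquad (a-2,r),(a-1,r+1).
\]
The same three contacts occur six rows higher. The holes of the band form three connected pieces, lying in columns $1,2$, in columns $4,5$, and in columns $7,\dots,a-1$. Each piece joins one lower contact to the corresponding upper contact. So for every $j$, all holes remain joined to the boundary.

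The resulting sets are open on the right, and we apply Lemma \ref{L:widen} $i$ times.
\end{proof}

\subsection{A Side Divisible by Three}

Constructions of the following kind appear in \cite{BV,MS}. We include a short proof.

\begin{lemma}\label{L:three}
If $3\mid a$ and $b\ge6$, then $G_{a,b}$ has a decycling set of defect $3$.
\end{lemma}

\begin{proof}
Let $Y$ be the zigzag formed by $(2,y)$ for odd $y$ and $(1,y)$ for even $y$, where $1\le y\le b-1$. It covers all cells of $G_{3,b}$ except two corner cells. One is at $(0,0)$. The other is at $(3,b)$ if $b$ is odd and at $(0,b)$ if $b$ is even.

If $b$ is odd, add the holes $(0,1)$ and $(3,b-1)$ to $Y$. Extend this pattern to $G_{a,b}$ by reflecting successively in the lines $x=3,6,\dots,a-3$. The result is one cluster, which covers every cell and contains a boundary hole. It has $\frac a3(b-1)+\frac a3+1=\frac{ab}3+1$ holes.

If $b$ is even, use $Y\cup\{(0,1),(0,b-1)\}$ in $G_{3,b}$. In $G_{6,b}$, use $(0,0)$ together with the set $R$ from the proof of Lemma \ref{L:widen}, translated to $[0,6]\times[0,b]$. These decycling sets have $b+1$ and $2b+1$ holes, so their defect is $3$. Both are open on the right, and Lemma \ref{L:widen} gives all other multiples of three.
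\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:grid}}]
Put $\delta=3\nabla(G_{a,b})-ab$. The theorem says that $C\le\delta\le C+2$.

We have $\delta\ge1$ by Lemma \ref{L:defect}, and Theorem \ref{T:perfect} shows that $\delta=1$ exactly when $C=1$. So assume $C\ge2$, in which case $\delta\ge2$. If $C=3$, Lemmas \ref{L:oddodd} and \ref{L:seven} give $\delta\ge3$ unless $(a,b)=(7,8)$. In that case $\delta\equiv-56\equiv1\pmod 3$, so $\delta\ge4$. This proves $\delta\ge C$.

If $3\mid ab$, then $\delta\le3$ by Lemma \ref{L:three}. If $ab\equiv2\pmod3$, then $\delta\le4$ by Theorem \ref{T:LFS}. If $ab\equiv1\pmod3$, that theorem gives $\delta\le5$, which suffices when $C=3$.

It remains to treat $ab\equiv1\pmod3$ with $C=2$. Here $a,b\ge8$, at least one of them is even, and $a\equiv b\not\equiv0\pmod3$. Up to order, $(a,b)$ is therefore obtained from one of
\[
(8,8),\quad(10,10),\quad(11,8),\quad(13,10)
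\]
by adding nonnegative multiples of six to the entries. Lemmas \ref{L:even} and \ref{L:mixed} give $\delta\le2$.
\end{proof}

\section{Concluding Remarks and Open Problems}

Table \ref{T:newcube} lists the first new values of $\nabla(Q_d)$, and Table \ref{T:newgrid} lists some values for grids. Beyond these, Theorem \ref{T:cube} turns every upper bound on $A(d,4)$ into a lower bound on $\nabla(Q_d)$. Its proof is also constructive: from an induced forest of $Q_d$ with $2^{d-1}+g$ vertices, the shifts produce a code with at least $g$ words.

We have described the minimum decycling sets of $Q_d$ only when $d$ is a power of two. The example in $Q_3$ shows that other dimensions can have minimum sets that use both colors. For which $d$ does every minimum decycling set lie in one color class?

Grids of three or more dimensions are in general neither planar nor swappable, so neither checkerboard lemma applies to them. It would be interesting to know whether powers of two play a special role in their decycling numbers as well.

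\begin{table}[H]
\centering\small
\begin{tabular}{c|cccccccc}
$d$&9&10&11&12&13&14&15&16\\ \hline
$A(d,4)$&20&40&72&144&256&512&1024&2048\\
$\nabla(Q_d)$&236&472&952&1904&3840&7680&15360&30720
\end{tabular}
\caption{Values of $\nabla(Q_d)$ for $9\le d\le16$. The code sizes are from \cite{Best,BeBr,BBMOS,OBK}.}
\label{T:newcube}
\end{table}

\begin{table}[H]
\centering\small
\begin{tabular}{c|cccccccccc}
$a\backslash b$&7&8&9&10&11&12&13&14&15&16\\ \hline
7&\textbf{18}&\textbf{20}&22&\textbf{25}&\textbf{27}&29&\textbf{32}&\textbf{34}&36&\textbf{39}\\
8&&22&25&\textbf{28}&30&33&\textbf{36}&38&41&43\\
9&&&28&31&34&37&40&43&46&49\\
10&&&&34&\textbf{38}&41&44&\textbf{48}&51&54\\
11&&&&&\textbf{42}&45&\textbf{49}&52&56&\textbf{60}
\end{tabular}
\caption{Values of $\nabla(G_{a,b})$. Bold entries exceed the bound (\ref{E:luccio}).}
\label{T:newgrid}
\end{table}

\end{document}
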